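\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathfrak{m}}
\allowdisplaybreaks

\begin{document}
\title{Global weak solutions to a viscous compressible two-fluid model\\ with adiabatic exponents below $9/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a viscous compressible two-fluid model with one velocity in a bounded three-dimensional domain with the no-slip condition. The pressure is either a sum of two power laws or is given by the algebraic closure. We prove that global weak solutions exist for all finite-energy data as soon as the adiabatic exponents satisfy $\min\{\gamma,\Gamma\}>7/6$ and $\max\{\gamma,\Gamma\}\ge5/3$. Neither density has to dominate the other, and either phase may vanish. Previously both exponents had to be at least $9/5$. The proof has two main ingredients. First, Serre's inviscid estimate for $(\rho+n)^{1/3}P$ is shown to hold locally in the presence of viscosity, for all exponents above $1$. Second, the mass fraction is shown to be compact when only one of the two densities is locally square integrable. As a byproduct, the isentropic Navier--Stokes equations in a bounded domain have global weak solutions for $\gamma>7/6$. The two-fluid problem with both exponents below $5/3$ is not settled here.
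\end{abstract}

{\bf\noindent Keywords.} Compressible two-fluid model; global weak solution; large data; compensated integrability.

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
Two compressible fluids sharing a velocity arise in gas--liquid flows \cite{BDGG}, in hydrodynamic limits of fluid--particle systems \cite{MV}, and in polymer models \cite{BLS}. We are concerned with the system
\begin{equation}\label{sys}
\begin{cases}
n_t+\dv(nu)=0,\qquad \rho_t+\dv(\rho u)=0,\\
[(\rho+n)u]_t+\dv[(\rho+n)u\otimes u]+\nabla P(n,\rho)=\mu\Delta u+(\mu+\lambda)\nabla\dv u
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$, where $\Omega\subset\R^3$ is a bounded domain, together with
\begin{equation}\label{ibc}
(n,\rho,(\rho+n)u)|_{t=0}=(n_0,\rho_0,M_0),\qquad u|_{\partial\Omega}=0 .
\end{equation}
The unknowns are the partial densities $n,\rho\ge0$ and the velocity $u$. The constant viscosities obey $\mu>0$ and $2\mu+3\lambda\ge0$. For exponents $\gamma,\Gamma>1$, the pressure is either
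\begin{equation}\label{law1}
P(n,\rho)=n^\Gamma+\rho^\gamma,
\end{equation}
or is determined, with constants $A_\pm>0$, by
\begin{equation}\label{law2}
P=A_+\rho_+^\gamma=A_-\rho_-^\Gamma,\qquad \rho=\alpha\rho_+,\quad n=(1-\alpha)\rho_-,\quad 0\le\alpha\le1 .
\end{equation}

If one density vanishes identically, \eqref{sys} is the isentropic Navier--Stokes system. Large global weak solutions were constructed by Lions \cite{Lions} for $\gamma\ge9/5$, and by Feireisl, Novotn\'y and Petzeltov\'a \cite{F01,FNP} for $\gamma>3/2$. Two recent preprints go further. Hong, Peng and Zhu \cite{HPZ} reach $\gamma>4/3$ on the torus, and state that their result extends to bounded domains. Liu and Zhang \cite{LZ} reach $\gamma>9/8$ in $\R^3$, using a determinant estimate that tolerates an $L^2$ stress to gain fractional regularity of the momentum. The starting point of \cite{HPZ} is Serre's compensated integrability \cite{Serre}, which bounds the space-time integral of $\rho^{1/3}P$ for \emph{inviscid} gases. With viscosity, \cite{HPZ} obtains every exponent below $1/6$ in place of $1/3$.

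With two fluids one must also exclude oscillations of the mass fraction $n/(\rho+n)$, which the monotonicity of the pressure does not damp. The results for large data are as follows.
\begin{itemize}
\item In one dimension, Evje and Karlsen \cite{EK} treated data for which one density dominates the other. Evje, Wen and Zhu \cite{EWZ} removed this condition.
\item In three dimensions, Vasseur, Wen and Yu \cite{VWY} treated \eqref{law1} either under domination with one exponent above $9/5$, or with both exponents above $9/5$ and close to each other. Novotn\'y and Pokorn\'y \cite{NP} allowed the endpoint and general pressure laws under domination. Related results concern a pressure depending on a single transported quantity \cite{MMMNPZ} and the Stokes system without inertia \cite{BMZ}. Wen \cite{Wen} proved existence for both \eqref{law1} and \eqref{law2}, without domination, when $\gamma,\Gamma\ge9/5$. To our knowledge this is still the best result; see its recent use in \cite{BZ}.
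\end{itemize}
The number $9/5$ is the exponent at which the classical pressure estimate puts a density in $L^2$, so that the theory of DiPerna and Lions applies to the mass fraction. Wen asked whether it can be lowered towards $3/2$, and noted that this is open even under domination. We lower one exponent to $5/3$, and the other well below $3/2$.

\subsection{Main result}
Write $R=\rho+n$, $Q_T=\Omega\times(0,T)$, $\gamma_*=\min\{\gamma,\Gamma\}$ and $\mathbb S=\mu\nabla u+(\mu+\lambda)(\dv u)I$. Both pressure laws are continuous on $[0,\infty)^2$ and satisfy
\begin{equation}\label{Pprop}
C_0^{-1}(n^\Gamma+\rho^\gamma)\le P(n,\rho)\le C_0(n^\Gamma+\rho^\gamma),\qquad P(\tau n,\tau\rho)\ge\tau P(n,\rho)\quad(\tau\ge1).
\end{equation}
For \eqref{law2}, this is because $P$ is the root of $\rho(A_+/P)^{1/\gamma}+n(A_-/P)^{1/\Gamma}=1$, whose left side decreases in $P$. The energy is
\[
E(t)=\int_\Omega\Big[\frac12R|u|^2+G(n,\rho)\Big]dx,
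\]
where $G=\frac{n^\Gamma}{\Gamma-1}+\frac{\rho^\gamma}{\gamma-1}$ for \eqref{law1}, and $G=P\big(\frac{\alpha}{\gamma-1}+\frac{1-\alpha}{\Gamma-1}\big)$ for \eqref{law2}. We assume that the initial energy $E_0$ is finite:
\begin{equation}\label{data}
0\le\rho_0\in L^\gamma(\Omega),\quad 0\le n_0\in L^\Gamma(\Omega),\quad \frac{M_0}{\sqrt{\rho_0+n_0}}\in L^2(\Omega),
\end{equation}
where $M_0$ and the quotient vanish on $\{\rho_0+n_0=0\}$.

\begin{definition}\label{def}
A triple $(\rho,n,u)$ with $\rho,n\ge0$ is a global weak solution of \eqref{sys}--\eqref{ibc} if, for every $T>0$:
\begin{itemize}
\item $\rho$, $n$ and $Ru$ are weakly continuous on $[0,T]$ with values in $L^\gamma(\Omega)$, $L^\Gamma(\Omega)$ and $L^{2\gamma_*/(\gamma_*+1)}(\Omega)$, and take the prescribed initial values;
\item $\sqrt R\,u\in L^\infty(0,T;L^2(\Omega))$, $u\in L^2(0,T;H^1_0(\Omega))$, and \eqref{sys} holds in $\mathcal D'(Q_T)$;
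\item after extension of $\rho,n,u$ by zero, the continuity equations hold in $\mathcal D'(\R^3\times(0,T))$, and so does
\[
b(f)_t+\dv(b(f)u)+[b'(f)f-b(f)]\dv u=0,\qquad f=\rho,n,
\]
for every $b\in C^1(\R)$ that is constant for large arguments.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^{2+\nu}$, $\nu>0$. Let $P$ be given by \eqref{law1} or \eqref{law2}, with
\[
\min\{\gamma,\Gamma\}>\frac76,\qquad \max\{\gamma,\Gamma\}\ge\frac53 .
\]
For all data satisfying \eqref{data}, problem \eqref{sys}--\eqref{ibc} has a global weak solution. It satisfies
\begin{equation}\label{energy}
E(t)+\int_0^t\!\!\int_\Omega\mathbb S:\nabla u\,dx\,dt'\le E_0\quad\text{for a.e. }t>0,
\end{equation}
and $R^{1/3}P(n,\rho)\in L^1(\Omega'\times(0,T))$ for all $\Omega'\Subset\Omega$ and $T>0$.
\end{theorem}

The last assertion comes from an a priori estimate that holds for all exponents.

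\begin{theorem}\label{serre}
Let $R,\Pi\ge0$ and $u\in L^2(0,T;H^1_0(\Omega))$, extended by zero outside $\Omega$, satisfy
\[
R_t+\dv(Ru)=0\ \text{ in }\mathcal D'(\R^3\times(0,T)),\qquad (Ru)_t+\dv(Ru\otimes u)+\nabla\Pi=\dv\mathbb S\ \text{ in }\mathcal D'(Q_T).
\]
Suppose that, for some $s>1$ and $K>0$,
\[
R^s\le K(1+\Pi),\qquad \operatorname*{ess\,sup}_{0<t<T}\int_\Omega(R|u|^2+\Pi)\,dx+\int_{Q_T}|\nabla u|^2\,dx\,dt\le K .
\]
Then, for every $\Omega'\Subset\Omega$,
\[
\int_0^T\!\!\int_{\Omega'}R^{1/3}\,\Pi\,dx\,dt\le C(\Omega',\Omega,T,s,K,\mu,\lambda).
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} covers two monatomic gases, a monatomic gas mixed with a diatomic one ($\Gamma=5/3$, $\gamma=7/5$), and $\Gamma=2$ with any $\gamma>7/6$. It does not cover pairs with both exponents below $5/3$, so Wen's question remains open for $\gamma,\Gamma\in(3/2,5/3)$. The condition $\max\{\gamma,\Gamma\}\ge5/3$ is used only in Lemmas \ref{bdry} and \ref{fraction}.
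\end{remark}

\begin{remark}
Taking \eqref{law1} with $\Gamma=2$ and $n_0=0$ gives global weak solutions of the isentropic Navier--Stokes equations in a bounded domain, with the no-slip condition, for every $\gamma>7/6$. This improves the range $\gamma>4/3$ stated for such domains in \cite{HPZ}. It does not reach the exponent $9/8$ obtained for the whole space in \cite{LZ}.
\end{remark}

We now describe the proof and what it owes to earlier work.
\begin{itemize}
\item For Theorem \ref{serre} we differentiate twice in time a semiconvex functional of the particle positions. This amounts to testing the momentum equation with the gradient of an almost convex potential. Optimal transport provides a potential whose Laplacian is at least of order $R^{1/3}$, but its Hessian need not be in $L^2$, as the viscous term requires. The idea of capping the Hessian while keeping the sign of the inertial terms is due to \cite{HPZ}, who use barycentric transport \cite{GJ}. A cap of height $\Lambda$ costs them a factor $\Lambda^{1/2}$. We use instead a chain of potentials with caps $2^j$, each of which is modified only where its predecessor has reached its cap. The $L^2$ norm of the Hessian is then controlled by the pressure term itself and can be absorbed (Lemma \ref{functional}).
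\item For the mass fraction we use the quantity $n^2/R$ of \cite{VWY}. Its weak convergence defect is bounded by $n$ alone, so only $n$ has to be square integrable. To write an equation for this defect, we renormalize the limit system \emph{before} knowing that the mass fraction converges. This adapts Feireisl's oscillation estimate \cite{F01}, in the form of a variance bound as in \cite{LZ,Yu}; here it is the variance of the pressure that is bounded.
\item Theorem \ref{serre} is an interior estimate, so the defect could still enter through $\partial\Omega$. We exclude this by a boundary layer estimate, which also closes at the exponent $5/3$ (Lemma \ref{bdry}).
\end{itemize}

Section \ref{s2} collects standard tools and Section \ref{s3} recalls the approximate solutions. Theorem \ref{serre} is proved in Section \ref{s4}, and Theorem \ref{main} in Section \ref{s5}.

\section{Some tools}\label{s2}

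\begin{lemma}[\cite{DL}]\label{DL}
Let $I$ be a bounded interval and $u\in L^2(I;H^1(\R^3))$. Let $U\in L^2(\R^3\times I;\R^N)$ take values in a closed convex set $\mathcal C$ and solve $U_t+\dv(U\otimes u)=F\in L^1_{loc}$. If $\Phi\in C^1(\mathcal C)$ has bounded gradient, then
\[
\Phi(U)_t+\dv(\Phi(U)u)+[\nabla\Phi(U)\cdot U-\Phi(U)]\dv u=\nabla\Phi(U)\cdot F .
\]
\end{lemma}

Let $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$ on $\R^3$.

\begin{lemma}[{\cite[Lemma 3.4]{FNP}}]\label{divcurl}
If $v_\delta\rightharpoonup v$ in $L^{p_1}(\R^3)$ and $w_\delta\rightharpoonup w$ in $L^{p_2}(\R^3)$, where $p_1,p_2<\infty$ and $1/p_1+1/p_2=1/p<1$, then $v_\delta\mathcal R_{ij}w_\delta-w_\delta\mathcal R_{ij}v_\delta\rightharpoonup v\mathcal R_{ij}w-w\mathcal R_{ij}v$ in $L^p(\R^3)$.
\end{lemma}

\begin{lemma}\label{interp}
Let $z_\delta$ have spatial support in a fixed compact set and be bounded in $L^\infty(I;L^{p_0})\cap L^2(I;L^{p_1})$, with $p_0>1$ and $p_1>6/5$. Suppose $z_\delta(t)\rightharpoonup z(t)$ in $L^{p_0}$ for a.e. $t$. Then $z_\delta\to z$ in $L^2(I;H^{-1}(\R^3))$, and $\nabla\Delta^{-1}z_\delta\to\nabla\Delta^{-1}z$ in $L^2(\R^3\times I)$.
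\end{lemma}
\begin{proof}
For functions with the given support, $L^{p_0}$ embeds compactly in $H^{-2}$, and $L^{p_1}$ embeds in $H^{-\tau}$ for some $\tau<1$. Dominated convergence gives convergence in $L^2(I;H^{-2})$, and interpolation gives the first claim. The second follows because, for such functions, the $H^{-1}$ norm bounds the Fourier transform on the unit ball.
\end{proof}

Finally, put $q(x)=|x|^2/2$ and let $^*$ denote the Legendre transform. For a convex function $\psi$, the function $\psi-q/\Lambda$ is convex if and only if $\psi^*\in C^{1,1}(\R^3)$ and $0\le D^2\psi^*\le\Lambda I$. In that case, for $\kappa>0$,
\begin{equation}\label{infconv}
(\psi^*+\kappa q)^*(y)=\min_{y'}\big\{\psi(y')+q(y-y')/\kappa\big\}.
\end{equation}

\section{Solutions to an approximate system}\label{s3}

We start from Wen's solutions with artificial pressure.

\begin{proposition}[{\cite[Sections 3 and 4]{Wen}}]\label{approx}
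Let $\Omega$ be as in Theorem \ref{main}, $\gamma,\Gamma>1$ and $\beta>\max\{4,\gamma+1,\Gamma+1\}$, and assume \eqref{data}. For $\delta\in(0,1)$ there are data with $\delta\le\rho_{0,\delta},n_{0,\delta}\le\delta^{-1/(2\beta)}$ such that, as $\delta\to0^+$,
\[
(\rho_{0,\delta},n_{0,\delta},M_{0,\delta})\to(\rho_0,n_0,M_0)\ \text{in }L^\gamma\times L^\Gamma\times L^1,\qquad \frac{M_{0,\delta}}{\sqrt{\rho_{0,\delta}+n_{0,\delta}}}\to\frac{M_0}{\sqrt{\rho_0+n_0}}\ \text{in }L^2 .
\]
For these data, problem \eqref{sys}--\eqref{ibc} with $P$ replaced by
\[
\Pi_\delta=P(n_\delta,\rho_\delta)+\delta R_\delta^\beta,\qquad R_\delta=\rho_\delta+n_\delta,
\]
has a global weak solution $(\rho_\delta,n_\delta,u_\delta)$. It satisfies $R_\delta\in L^{\beta+1}(Q_T)$ for all $T$, and \eqref{energy} holds with $G$ replaced by $G+\delta R_\delta^\beta/(\beta-1)$.
\end{proposition}

The restriction $\gamma,\Gamma\ge9/5$ enters \cite{Wen} only in its Section 5. The energy inequality is recorded there through the uniform bounds it implies. It follows from the energy identity of the Galerkin scheme by Fatou's lemma and weak lower semicontinuity, since the densities converge a.e. at each stage. The initial energies of the approximate solutions tend to $E_0$.

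We extend $n_\delta,\rho_\delta,u_\delta$ by zero outside $\Omega$, and to $-1<t<0$ by the initial densities and $u_\delta=0$. The continuity equations then hold on $\R^3\times(-1,T)$.

For $\xi=(\xi_1,\xi_2)\in[0,\infty)^2$ write $|\xi|=\xi_1+\xi_2$. Call $b(\xi)$ \emph{admissible} if it is Lipschitz, is $C^1$ away from the origin, vanishes at the origin, and both $b$ and
\[
b^\sharp:=b-\xi\cdot\nabla b
\]
are bounded; we set $b^\sharp(0)=0$. Write $b_\delta=b(n_\delta,\rho_\delta)$. Applying Lemma \ref{DL} to $b(\xi_1+\eta,\xi_2+\eta)$ and letting $\eta\to0^+$ gives
\begin{equation}\label{ren}
(b_\delta)_t+\dv(b_\delta u_\delta)=b^\sharp_\delta\dv u_\delta\quad\text{in }\mathcal D'(\R^3\times(-1,T)).
\end{equation}

\section{Higher integrability of the pressure}\label{s4}

\subsection{A functional of the particle positions}
Fix $s>1$ and $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$. Let $\mathcal B$ be an open ball centred at the origin that contains the closed unit neighbourhood of $\Omega$. Let $\mm$ be a nonnegative measure on $\mathcal B$ of mass at most $M$. In this subsection, constants depend only on $s,\chi,\mathcal B,M$. In particular, they do not depend on $J$.

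\begin{lemma}\label{functional}
For every integer $J\ge1$ there is a real functional $\mathcal F$ on the Borel maps $X:\mathcal B\to\mathcal B$ with the following property. If the image of $\mm$ under $X$ has a continuous density $\varrho$, then there is a convex function $\phi\in C^{1,1}(\R^3)$ such that, with $\Psi=\chi^2e^\phi$:
\begin{itemize}
\item[(a)] $\mathcal F(Y)\ge\mathcal F(X)+\int\nabla\Psi(X)\cdot(Y-X)\,d\mm-C\int|Y-X|^2d\mm$ for every $Y:\mathcal B\to\mathcal B$;
\item[(b)] $|\phi|+|\nabla\phi|\le C$ on $\mathcal B$;
\item[(c)] $\Delta\phi\ge C^{-1}\min\{(\chi^2\varrho)^{1/3},2^J\}$ a.e. in $\mathcal B$;
\item[(d)] $\int_{\mathcal B}|D^2\phi|^2dx\le C+C\int_{\mathcal B}\chi^2\varrho^s\Delta\phi\,dx$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $\varepsilon\in(0,1/2)$ by $s=(1+\varepsilon)/(1-2\varepsilon)$, and set
\[
\Lambda_j=2^j,\qquad\kappa_j=\Lambda_j^{-\varepsilon},\qquad a_j=1+\kappa_1+\dots+\kappa_j\le a_\infty<\infty .
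\]
A \emph{chain} is a family $\psi=(\psi_0,\dots,\psi_J)$ of real functions on $\R^3$ with $\psi_0=q$ and
\begin{equation}\label{chain}
\psi_j-q/\Lambda_j\ \text{ convex},\qquad\psi_j\ge q/a_j .
\end{equation}
To a chain we associate
\[
\phi_j=\psi_j^*,\qquad\hat\phi_j=\phi_{j-1}+\kappa_jq,\qquad\hat\psi_j=\hat\phi_j^*,\qquad\phi=\phi_J+\sum_{j=1}^{J}\kappa_j\phi_{j-1}.
\]
Thus $0\le D^2\phi_j\le\Lambda_jI$, $\phi_j\le a_jq$ and $\phi\le a_\infty^2q$. The function $\hat\psi_j$ also satisfies \eqref{chain}, and these conditions are preserved by taking maxima. For Borel maps $X:\mathcal B\to3\mathcal B$ put
\[
\mathcal E(X,\psi)=\int\chi^2(X)e^{\phi(X)}d\mm+\sum_{j=1}^J\int_{\R^3}(\psi_j-\hat\psi_j)_+\,dy,\qquad\mathcal F(X)=\inf_\psi\mathcal E(X,\psi).
\]
We call the $j$-th term of the sum the $j$-th cost. All costs vanish for $\psi_j=q/a_j$, so $\mathcal F$ is finite.

\medskip\noindent{\it Step 1: a minimizer, and proof of (a).}
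Replace $\psi_j$ by $\max\{\psi_j,\hat\psi_j\}$, successively for $j=1,\dots,J$. Each replacement keeps the $j$-th cost, raises $\hat\psi_{j+1}$ and lowers $\phi$. Hence there is a minimizing sequence with $\psi_j\ge\hat\psi_j$ for all $j$.

By \eqref{infconv}, $0\le\psi_j\le\psi_{j-1}+(\psi_j-\hat\psi_j)$. So the convex functions $\psi_j$ are bounded in $L^1_{loc}$, and a subsequence converges locally uniformly. The same is true of $\phi_j$ and $\hat\psi_j$, because $\psi_j\ge q/a_j$. Fatou's lemma gives a minimizer with
\[
\psi_j\ge\hat\psi_j,\qquad\text{that is,}\qquad\phi_j\le\hat\phi_j .
\]
We fix such a minimizer for the given $X$.

The value $\phi_j(x)=\sup_y\{x\cdot y-\psi_j(y)\}$ is jointly convex in $(x,\psi_j)$. By \eqref{infconv}, $\hat\psi_j(y)$ is concave in $\psi_{j-1}$, so the costs are convex in $\psi$. The Hessian of $(x,w)\mapsto\chi^2(x)e^w$ in the direction $(e,\tau)$ equals
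\[
e^w\big[(\chi\tau+2\nabla\chi\cdot e)^2-4(\nabla\chi\cdot e)^2+D^2(\chi^2)e\cdot e\big].
\]
Hence, for $C_1$ large, $\chi^2(x)e^w+C_1q(x)$ is convex and nondecreasing in $w$ on $\{w\le a_\infty^2\sup_{3\mathcal B}q\}$. It follows that $\mathcal E(X,\psi)+C_1\int q(X)d\mm$ is jointly convex, and therefore $\mathcal F+C_1\int q\,d\mm$ is convex.

On the segment $X+\tau(Y-X)$, $|\tau|\le1$, this convex function is touched from above at $\tau=0$ by the differentiable function $\mathcal E(\cdot,\psi)+C_1\int q\,d\mm$. It therefore lies above the tangent line of the latter, which is (a).

\medskip
For the remaining steps put
\[
f=\chi^2e^\phi\varrho,\qquad Z_j=\{\phi_j<\hat\phi_j\},\qquad Z_j^*=\{\psi_j>\hat\psi_j\},\qquad W_j=\bigcup_{i\ge j}Z_i .
\]
The function $f$ is continuous, $\int f\le C$, and the sets are open. Moreover
\begin{equation}\label{incl}
\nabla\hat\phi_j(Z_j)\subset Z_j^*,
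\end{equation}
since for $x\in Z_j$ and $y=\nabla\hat\phi_j(x)$ we have $\hat\psi_j(y)=x\cdot y-\hat\phi_j(x)<x\cdot y-\phi_j(x)\le\psi_j(y)$.

\medskip\noindent{\it Step 2: a local perturbation.}
Let $1\le i\le J$, and let $x_0$ be a point where $\nabla\phi_i$ is differentiable, with $\|D^2\phi_i(x_0)\|<\ell<\Lambda_i$. Here $\|\cdot\|$ is the operator norm. Put $y_0=\nabla\phi_i(x_0)$ and
\[
g(z)=\psi_i(y_0+z)-\psi_i(y_0)-x_0\cdot z-q(z)/\Lambda_i .
\]
Then $g$ is convex, nonnegative and $g(0)=0$. For small $x$ we have
\begin{equation}\label{taylor}
\phi_i(x_0+x)\le\phi_i(x_0)+y_0\cdot x+\ell q(x).
\end{equation}
Inserting the point $x_0+z/\ell$ in the definition of $\psi_i=\phi_i^*$ gives $g(z)\ge(1/\ell-1/\Lambda_i)q(z)$ for small $z$. By convexity, for small $h>0$,
\begin{equation}\label{sublevel}
\{g<h\}\subset\{z:(1/\ell-1/\Lambda_i)q(z)<h\}.
\end{equation}
Replace $\psi_i$, and no other member of the chain, by $\tilde\psi_i=\max\{\psi_i,p\}$, where
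\[
p(y_0+z)=\psi_i(y_0)+x_0\cdot z+q(z)/\Lambda_i+h .
\]
The result is a chain. The $i$-th cost increases by $I_h=\int(h-g)_+dz>0$. No other term of $\mathcal E$ increases. We draw two conclusions.

\emph{First,}
\begin{equation}\label{cap}
\|D^2\phi_{j-1}\|=\Lambda_{j-1}\quad\text{a.e. in }Z_j,\qquad 1\le j\le J .
\end{equation}
This is clear for $j=1$. If it fails for some $j\ge2$, apply the perturbation with $i=j-1$ at a point $x_0\in Z_j$. Put
\[
y(z)=y_0+\kappa_jx_0+(1+\kappa_j/\Lambda_i)z .
\]
The minimum of $p(y')+q(y(z)-y')/\kappa_j$ is attained at $y'=y_0+z$, where $p=\psi_i+h-g(z)$. By \eqref{infconv}, the perturbation therefore raises $\hat\psi_j(y(z))$ by at least $(h-g(z))_+$. Now $y(0)=\nabla\hat\phi_j(x_0)\in Z_j^*$ by \eqref{incl}. So, by \eqref{sublevel}, for small $h$ we have $\psi_j-\hat\psi_j\ge h$ at all the points $y(z)$ with $g(z)<h$. Thus the $j$-th cost drops by at least $(1+\kappa_j/\Lambda_i)^3I_h>I_h$. This contradicts minimality.

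\emph{Second,}
\begin{equation}\label{lower}
\|D^2\phi_J\|\ge C^{-1}\min\{f^{1/3},\Lambda_J\}\quad\text{a.e.}
\end{equation}
To see this, take $i=J$ and suppose $\ell\le\Lambda_J/2$. By \eqref{sublevel}, $I_h\le Ch(h\ell)^{3/2}$. The function $\tilde\phi_J=\tilde\psi_J^*$ is convex, lies below $\phi_J$, and satisfies $\tilde\phi_J(x_0)\le p^*(x_0)=\phi_J(x_0)-h$. For $\ell|x|^2\le h/4$ and small $h$, \eqref{taylor} gives
\[
\tilde\phi_J(x_0+x)\le\tfrac12(\phi_J(x_0)-h)+\tfrac12\phi_J(x_0+2x)\le\phi_J(x_0)+y_0\cdot x-\tfrac h4\le\phi_J(x_0+x)-\tfrac h4 .
\]
Minimality yields
\[
(1-e^{-h/4})\int_{\ell|x|^2\le h/4}f(x_0+x)\,dx\le Ch(h\ell)^{3/2}.
\]
Letting $h\to0$ gives $f(x_0)\le C\ell^3$. Letting $\ell$ decrease to $\|D^2\phi_J(x_0)\|$ proves \eqref{lower}.

\medskip\noindent{\it Step 3: the measure of $Z_j$.}
Fix $j$ and $h>0$. Define a new chain by $\tilde\psi_i=\psi_i$ for $i<j$ and, recursively,
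\[
\tilde\psi_i=\max\big\{\psi_i-h,\ (\tilde\phi_{i-1}+\kappa_iq)^*\big\}\qquad(i\ge j),
\]
where $\tilde\phi_i=\tilde\psi_i^*$. By induction,
\[
\phi_i\le\tilde\phi_i\le\min\{\phi_i+h,\ \tilde\phi_{i-1}+\kappa_iq\}\qquad(i\ge j).
\]
In particular $(\tilde\phi_{i-1}+\kappa_iq)^*\ge\hat\psi_i-h$, so no cost increases. The $j$-th cost drops by $\int\min\{h,\psi_j-\hat\psi_j\}dy$. Outside $W_j$ we have $\phi_i=\phi_{i-1}+\kappa_iq$ for all $i\ge j$, and hence $\tilde\phi_i=\phi_i$. On $W_j$, the function $\phi$ increases by at most $a_Jh$. Minimality gives
\[
\int\min\{h,\psi_j-\hat\psi_j\}\,dy\le(e^{a_Jh}-1)\int_{W_j}f\,dx .
\]
Dividing by $h$ and letting $h\to0$, we find $|Z_j^*|\le a_J\int_{W_j}f$.

The map $\nabla\hat\phi_j$ is Lipschitz and injective. By \eqref{cap}, its Jacobian is at least $\kappa_j^2\Lambda_{j-1}$ a.e. in $Z_j$. So \eqref{incl} and the area formula give
\begin{equation}\label{zone}
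|Z_j|\le C\Lambda_j^{2\varepsilon-1}\int_{W_j}f\,dx .
\end{equation}

\medskip\noindent{\it Step 4: proof of (b) and (c).}
Summing \eqref{zone} gives $|W_1|\le C$. Thus every point $x$ is within distance $C$ of some $x_1\notin W_1$. At $x_1$, the convex function $\phi_J\le a_Jq$ touches $a_Jq$. Hence
\[
\phi_J(x)\ge a_Jq(x)-a_Jq(x-x_1)\ge a_Jq(x)-C .
\]
Consequently $\phi_j\ge\phi_J-(a_J-a_j)q\ge-C$ for all $j$, and $-C\le\phi\le a_\infty^2q$. Since $\phi$ is convex, (b) follows. Then $f$ is comparable to $\chi^2\varrho$, and (c) follows from \eqref{lower}.

\medskip\noindent{\it Step 5: proof of (d).}
Let $k(x)$ be the largest $j$ with $x\in Z_j$, and let $k(x)=0$ outside $W_1$. Put $\Lambda(x)=\Lambda_{k(x)}$. On the set $\{k(x)=k\}$ we have $\phi_i=\phi_k+(a_i-a_k)q$ for $i\ge k$, so the Hessians of the two sides agree a.e. there. Together with \eqref{cap}, this gives
\[
|D^2\phi|\le C\Lambda\quad\text{a.e.},\qquad\Delta\phi\ge\kappa_{k}\Lambda_{k-1}=\tfrac12\Lambda^{1-\varepsilon}\quad\text{a.e. in }W_1 .
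\]
Let $N=\int_{W_1}\Lambda^2dx$, which is finite. Since $W_j=\{k\ge j\}$, \eqref{zone} and H\"older's inequality yield
\[
N\le\sum_j\Lambda_j^2|Z_j|\le C\int_{W_1}f\Lambda^{1+2\varepsilon}dx\le C\Big(\int_{W_1}f^s\Lambda^{1-\varepsilon}dx\Big)^{1/s}N^{1-1/s}.
\]
The last step uses $(1-\varepsilon)/s+2(1-1/s)=1+2\varepsilon$. Therefore $N\le C\int f^s\Delta\phi\,dx$. As $f^s\le C\chi^2\varrho^s$, this proves (d).
\end{proof}

\subsection{Proof of Theorem \ref{serre}}
Choose $\chi$ equal to $1$ on $\Omega'$. Let a subscript $\epsilon$ denote space-time convolution with a nonnegative mollifier of radius $\epsilon<\min\{1,T/2,\operatorname{dist}(\operatorname{supp}\chi,\partial\Omega)\}$. For $\epsilon<t<T-\epsilon$ put
\[
\varrho=R_\epsilon+\epsilon,\qquad v=(Ru)_\epsilon/\varrho,\qquad\mathbb K=(Ru\otimes u)_\epsilon-\varrho v\otimes v .
\]
The field $v$ is smooth, with compact spatial support in $\mathcal B$, and $\varrho_t+\dv(\varrho v)=0$. By the Cauchy--Schwarz inequality, $\mathbb K\ge0$. Near $\operatorname{supp}\chi$,
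\begin{equation}\label{moll}
\varrho\dot v=\dv(\mathbb S_\epsilon-\mathbb K-\Pi_\epsilon I),\qquad\text{where }\dot v=v_t+v\cdot\nabla v .
\end{equation}
The hypotheses and Jensen's inequality give, uniformly in $t$ and $\epsilon$,
\begin{equation}\label{mollbd}
\int_{\mathcal B}(\varrho+\varrho|v|^2+\operatorname{tr}\mathbb K+\Pi_\epsilon)\,dx\le C,\qquad\varrho^s\le C(1+\Pi_\epsilon).
\end{equation}

Let $X_t$ be the flow of $v$ starting at time $T/2$, and let $\mm=\varrho(\cdot,T/2)\,dx$ on $\mathcal B$. The image of $\mm$ under $X_t$ has density $\varrho(\cdot,t)$. Fix $J$ and put $F(t)=\mathcal F(X_t)$. By \eqref{mollbd}, $\int|X_{t'}-X_t|^2d\mm\le C|t'-t|^2$. So parts (a) and (b) of Lemma \ref{functional} show that $|F'|\le C$.

Fix $t$, and let $\phi,\Psi$ correspond to $X_t$. Apply (a) with $Y=X_{t+h}$ and with $Y=X_{t-h}$. Since $\partial_t^2X_t=\dot v(X_t,t)$,
\begin{equation}\label{second}
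\frac{F(t+h)+F(t-h)-2F(t)}{h^2}\ge\int\varrho\,\dot v\cdot\nabla\Psi\,dx-C-C_\epsilon h ,
\end{equation}
where $C_\epsilon$ is locally uniform in $t$.

By (b), $D^2\Psi-\chi^2e^\phi D^2\phi$ is bounded by $C$, and $\int\chi^2\Delta\phi\,dx\le C$. Put $D=\int\chi^2\Pi_\epsilon\Delta\phi\,dx$. Then (d) and \eqref{mollbd} give $\int_{\mathcal B}|D^2\phi|^2\le C(1+D)$. Using \eqref{moll} and $\mathbb K:D^2\phi\ge0$, we obtain, for some $c>0$,
\begin{align*}
\int\varrho\,\dot v\cdot\nabla\Psi\,dx&=\int(\mathbb K+\Pi_\epsilon I-\mathbb S_\epsilon):D^2\Psi\,dx\\
&\ge2cD-C-C\|\mathbb S_\epsilon(t)\|_{L^2}(1+D)^{1/2}\ \ge\ cD-C\big(1+\|\mathbb S_\epsilon(t)\|_{L^2}^2\big).
\end{align*}
Bound $D$ from below by (c), which removes all reference to $\phi$, and let $h\to0$ in \eqref{second}. In the sense of distributions,
\[
F''\ge C^{-1}\int_{\Omega'}\Pi_\epsilon\min\{\varrho^{1/3},2^J\}\,dx-C\big(1+\|\mathbb S_\epsilon\|_{L^2}^2\big).
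\]
Since $|F'|\le C$, integration in time gives
\[
\int_\epsilon^{T-\epsilon}\!\!\int_{\Omega'}\Pi_\epsilon\min\{\varrho^{1/3},2^J\}\,dx\,dt\le C .
\]
Let $J\to\infty$, then $\epsilon\to0$, and apply Fatou's lemma. \qed

\section{Removing the artificial pressure}\label{s5}

The problem is symmetric in the two fluids, so we assume
\[
\frac76<\gamma\le\Gamma,\qquad\Gamma\ge\frac53 .
\]
We fix $T$ and pass to subsequences without comment. A diagonal argument then gives a solution for all times. Constants are independent of $\delta$.

\subsection{The limit $\delta\to0^+$}
By \eqref{Pprop} and the energy inequality, Theorem \ref{serre} applies to $(R_\delta,\Pi_\delta,u_\delta)$ with $s=\gamma$. Writing $P_\delta=P(n_\delta,\rho_\delta)$, we get for $\Omega'\Subset\Omega$
\begin{equation}\label{hi}
\int_0^T\!\!\int_{\Omega'}\Big(R_\delta^{1/3}P_\delta+n_\delta^2+R_\delta^{\gamma+1/3}+P_\delta^{1+1/(3\Gamma)}+\delta R_\delta^{\beta+1/3}\Big)dx\,dt\le C(\Omega').
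\end{equation}
In particular $\delta R_\delta^\beta\to0$ in $L^1_{loc}(Q_T)$. With $m_\delta=R_\delta u_\delta$, the equations and the energy inequality give
\[
\begin{gathered}
\rho_\delta\to\rho\ \text{ in }C([0,T];L^\gamma_{weak}),\qquad n_\delta\to n\ \text{ in }C([0,T];L^\Gamma_{weak}),\\
m_\delta\to m\ \text{ in }C([0,T];L^{2\gamma/(\gamma+1)}_{weak}),\qquad u_\delta\rightharpoonup u\ \text{ in }L^2(0,T;H^1_0).
\end{gathered}
\]
The limits take the initial values in \eqref{ibc}. We put $R=\rho+n$.

Let $\mathcal Y=\mathcal Y_{x,t}$ be the Young measure of $(n_\delta,\rho_\delta)$ on $\R^3\times(-1,T)$. It is a Dirac mass when $t<0$ or $x\notin\Omega$. Write
\[
\av b=\int b\,d\mathcal Y,\qquad\Cov(b,b')=\av{bb'}-\av b\av{b'}=\frac12\iint\big(b(\xi)-b(\xi')\big)\big(b'(\xi)-b'(\xi')\big)d\mathcal Y(\xi)\,d\mathcal Y(\xi').
\]
By \eqref{hi}, $P_\delta\rightharpoonup\av P$ locally in $L^{1+1/(3\Gamma)}$, and $\av P\in L^\infty(0,T;L^1(\Omega))$. We denote by $\overline{b\dv u}$ the weak $L^2$ limit of $b_\delta\dv u_\delta$.

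Let $b$ be admissible. By \eqref{ren}, $b_\delta\to\av b$ in $C([-1,T];L^p_{weak})$ for $1<p<\infty$. By Lemma \ref{interp}, the convergence is strong in $L^2(-1,T;H^{-1})$. Thus $b_\delta u_\delta\rightharpoonup\av bu$, and
\begin{equation}\label{renlim}
\av b_t+\dv(\av bu)=\overline{b^\sharp\dv u}\quad\text{in }\mathcal D'(\R^3\times(-1,T)).
\end{equation}

As in \cite{FNP}, let $T_k(z)=kT_1(z/k)$, where $T_1$ is smooth and concave, $T_1(z)=z$ for $z\le1$, and $T_1(z)=2$ for $z\ge3$. We also regard $T_k$ as the function $T_k(|\xi|)$ of $\xi$. Note that
\[
0\le T_k(z)-zT_k'(z)\le2k\,\mathbf 1_{\{z>k\}},\qquad\|(R_\delta-T_k(R_\delta))u_\delta\|_{L^1(Q_T)}\le Ck^{(1-\gamma)/2}.
\]
Taking $b=T_k(|\xi|)\xi_i/|\xi|$ and then letting $k\to\infty$, we see that $n_\delta u_\delta\rightharpoonup nu$ and $\rho_\delta u_\delta\rightharpoonup\rho u$. So $m=Ru$, and both continuity equations hold on $\R^3\times(-1,T)$. By convexity of $|m|^2/R$, we have $R|u|^2\in L^\infty(0,T;L^1)$.

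Let $\zeta\in C_c^\infty(\Omega)$. Writing $m_\delta=\sqrt{R_\delta}\cdot\sqrt{R_\delta}u_\delta$ and using \eqref{hi}, we find that
\begin{equation}\label{mom}
\zeta m_\delta\ \text{ is bounded in }L^2(0,T;L^{p_*}),\qquad p_*=\frac{2(\gamma+1/3)}{\gamma+4/3}>\frac65 .
\end{equation}
This is where $\gamma>7/6$ is used. By Lemma \ref{interp}, $\zeta m_\delta\to\zeta m$ in $L^2(0,T;H^{-1})$. Hence $m_\delta\otimes u_\delta\to m\otimes u$ in distributions, and
\begin{equation}\label{momlim}
(Ru)_t+\dv(Ru\otimes u)+\nabla\av P=\dv\mathbb S\quad\text{in }\mathcal D'(Q_T).
\end{equation}

\subsection{Identification of the pressure}
It remains to prove the following.

\medskip\noindent{\bf Claim.} $\mathcal Y_{x,t}$ is a Dirac mass for a.e. $(x,t)\in Q_T$.

\medskip
We begin with the effective viscous flux identity of \cite{Lions,FNP}, for functions of both densities.

\begin{lemma}\label{flux}
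If $b$ is continuous and is constant for large $|\xi|$, then
\begin{equation}\label{evf}
\Cov(P,b)=(2\mu+\lambda)\big(\overline{b\dv u}-\av b\dv u\big)\quad\text{a.e. in }Q_T .
\end{equation}
Moreover,
\[
\mathcal V:=\iint\big(P(\xi)-P(\xi')\big)^2d\mathcal Y(\xi)\,d\mathcal Y(\xi')\in L^1(Q_T).
\]
\end{lemma}
\begin{proof}
By uniform approximation and subtraction of a constant, we may assume that $b$ is admissible. Let $\vartheta\in C_c^\infty(0,T)$ and $\zeta\in C_c^\infty(\Omega)$, and put
\[
\omega_\delta=\nabla\Delta^{-1}b_\delta,\qquad H_\delta=\Pi_\delta-(2\mu+\lambda)\dv u_\delta .
\]
Test the approximate momentum equation with $\vartheta\zeta\omega_\delta$ and use \eqref{ren}. Summing over repeated indices and omitting $\delta$, we get
\begin{equation}\label{test}
\begin{split}
\int_{Q_T}\vartheta\zeta Hb={}&\int_{Q_T}\vartheta u_j\big[b\,\mathcal R_{ij}(\zeta m_i)-\zeta m_i\mathcal R_{ij}b\big]+\int_{Q_T}\vartheta\,(b^\sharp\dv u)\,\Delta^{-1}\dv(\zeta m)\\
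&-\int_{Q_T}\big[\vartheta'\zeta m+\vartheta(u\cdot\nabla\zeta)m+\vartheta H\nabla\zeta-\mu\vartheta\curl u\times\nabla\zeta\big]\cdot\omega .
\end{split}
\end{equation}
By \eqref{renlim} and \eqref{momlim}, the same identity holds for the limits, with $b$, $H$ and $b^\sharp\dv u$ replaced by $\av b$, $\av P-(2\mu+\lambda)\dv u$ and $\overline{b^\sharp\dv u}$.

Both tests are justified by mollification. Indeed, locally $\nabla\omega\in L^\infty_tL^p_x$ for all $p<\infty$ and $\omega_t\in L^2_tL^6_x$. On the other hand, $m\in L^2_tL^{p_*}_x$, and both $m\otimes u$ and the pressure lie in $L^1_tL^p_x$ for some $p>1$.

Each term on the right of \eqref{test} converges to its counterpart. In the first term, the bracket converges weakly for every $t$ by Lemma \ref{divcurl}. By \eqref{mom} and Lemma \ref{interp}, it converges strongly in $L^2(0,T;H^{-1})$. In the second term, $\Delta^{-1}\dv(\zeta m_\delta)$ converges strongly in $L^2$, by Lemma \ref{interp}. In the third, $\omega_\delta$ converges uniformly on $\overline{Q_T}$, while the bracket is bounded in $L^1$ and converges in distributions. This proves \eqref{evf}.

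Now take $b=\min\{P,k\}$. Then $\Cov(b,b)\le\Cov(P,b)$, so \eqref{evf} gives
\[
\int_{Q_T}\Cov(b,b)\le(2\mu+\lambda)\lim_{\delta\to0}\int_{Q_T}(b_\delta-\av b)\dv u_\delta\le C\Big(\int_{Q_T}\Cov(b,b)\Big)^{1/2}.
\]
Thus $\int_{Q_T}\Cov(b,b)\le C$ uniformly in $k$, and Fatou's lemma gives $\mathcal V\in L^1(Q_T)$.
\end{proof}

Next we renormalize the limit. Put
\[
\Theta(\xi)=\big(|\xi|,\ \xi_1,\ \xi_1^2/|\xi|\big),\qquad U=\av\Theta=(R,n,U_3).
\]
Both take values in the cone $\mathcal C=\{0\le U_3\le U_2\le U_1\}$.

\begin{lemma}\label{vector}
If $\Phi\in C^1(\mathcal C)$ is constant on $\{U_1\ge M\}$ for some $M>0$, then
\[
\Phi(U)_t+\dv(\Phi(U)u)+[\nabla\Phi(U)\cdot U-\Phi(U)]\dv u=0\quad\text{in }\mathcal D'(\R^3\times(-1,T)).
\]
\end{lemma}
\begin{proof}
The components of $\Theta^k=T_k(|\xi|)\Theta/|\xi|$ are admissible, and $|(\Theta^k)^\sharp|\le Ck\mathbf 1_{\{|\xi|>k\}}$. By \eqref{renlim} and Lemma \ref{DL}, the function $U^k=\av{\Theta^k}$ satisfies the asserted equation with right side
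\[
F_k=\nabla\Phi(U^k)\cdot\overline{(\Theta^k)^\sharp\dv u}.
\]
This vanishes outside $E_k=Q_T\cap\{\av{T_k}\le M\}$. The Cauchy--Schwarz inequality gives
\[
\|F_k\|_{L^1}\le C\Big(\int_{E_k}k^2\,\mathcal Y\{|\xi|>k\}\,dx\,dt\Big)^{1/2}.
\]
On $E_k$, Markov's inequality shows that $\mathcal Y\{|\xi|\le2M\}\ge1/2$ when $k>2M$. If $k$ is large, $|\xi|>k$ and $|\xi'|\le2M$, then $P(\xi)-P(\xi')\ge k^\gamma/C$ by \eqref{Pprop}. Hence
\[
k^{2\gamma}\,\mathcal Y\{|\xi|>k\}\le C\mathcal V\quad\text{on }E_k ,
\]
and $\|F_k\|_{L^1}\le Ck^{1-\gamma}\to0$. Since $U^k\to U$ a.e., and $\Phi$ and $\nabla\Phi\cdot U$ are bounded on $\mathcal C$, we can pass to the limit.
\end{proof}

Let $\sigma\in C^2(\overline\Omega)$ be positive in $\Omega$ and equal to the distance to $\partial\Omega$ near the boundary. For small $r>0$ put
\[
\theta_r(x)=\min\{1,(\sigma(x)/r-1)_+\},\qquad\Sigma_r=\{r<\sigma<2r\}\times(0,T).
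\]

\begin{lemma}\label{bdry}
$\displaystyle\lim_{r\to0}\ \frac1r\int_{\Sigma_r}n\,|u\cdot\nabla\sigma|\,dx\,dt=0$.
\end{lemma}
\begin{proof}
Let $e_r$ be the $L^2$ norm of $\nabla u$ on $\{\sigma<2r\}\times(0,T)$, so that $e_r\to0$. The field $\varphi=\theta_r\nabla\sigma$ is Lipschitz, compactly supported in $\Omega$, and bounded uniformly in $r$. Its gradient is $r^{-1}\nabla\sigma\otimes\nabla\sigma\,\mathbf 1_{\{r<\sigma<2r\}}$ up to a uniformly bounded term. All the terms in \eqref{momlim} are integrable on $Q_T$, so we may test with $\varphi$. This gives
\[
\frac1r\int_{\Sigma_r}\big(R|u\cdot\nabla\sigma|^2+\av P\big)\le C+\frac Cr\int_{\Sigma_r}|\nabla u|\le C\big(1+r^{-1/2}e_r\big).
\]
Poincar\'e's inequality in the boundary strip gives $r^{-1}\int_{\Sigma_r}|u|^2\le Cre_r^2$. By Jensen's inequality and $\Gamma\ge5/3$, we have $n^{5/3}\le C(1+\av P)$. Finally,
\[
n|u\cdot\nabla\sigma|\le\big(R|u\cdot\nabla\sigma|^2\big)^{1/6}\big(n^{5/3}\big)^{1/2}\big(|u|^2\big)^{1/3}\quad\text{on }\Sigma_r .
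\]
H\"older's inequality now yields
\[
\frac1r\int_{\Sigma_r}n|u\cdot\nabla\sigma|\le C\big(1+r^{-1/2}e_r\big)^{2/3}(re_r^2)^{1/3}\le C\big(r^{1/3}e_r^{2/3}+e_r^{4/3}\big)\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{fraction}
For a.e. $(x,t)\in Q_T$, the measure $\mathcal Y_{x,t}$ is carried by a single ray from the origin.
\end{lemma}
\begin{proof}
Where $R=0$, the measure $\mathcal Y$ is the Dirac mass at the origin, and we put $V=0$. Elsewhere put
\[
V=U_3-\frac{n^2}R=\Big\langle|\xi|\Big(\frac{\xi_1}{|\xi|}-\frac nR\Big)^2\Big\rangle .
\]
We must show that $V=0$. We know that $V=0$ for $t<0$, and that
\begin{equation}\label{dom}
0\le V\le U_3\le n .
\end{equation}
Let $\omega_0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Apply Lemma \ref{vector} to
\[
\Phi(U)=\Big(U_3-\frac{U_2^2}{U_1+\eta}\Big)\,\omega_0\Big(\frac{U_1}M\Big).
\]
A direct computation gives
\[
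|\nabla\Phi(U)\cdot U-\Phi(U)|\le C\eta+Cn\mathbf 1_{\{R\ge M\}} .
\]
By \eqref{hi}, $n\dv u$ is integrable on $\Omega'\times(-1,T)$ for every $\Omega'\Subset\Omega$. Also $|\Phi(U)|\le Cn$ and $nu\in L^1$. Letting $\eta\to0$ and $M\to\infty$, we obtain
\[
V_t+\dv(Vu)=0\quad\text{in }\mathcal D'(\Omega\times(-1,T)).
\]
Test this equation with $\theta_r$ and use \eqref{dom}. For a.e. $t$,
\[
\int_\Omega V(x,t)\,\theta_r(x)\,dx\le\frac1r\int_{\Sigma_r}n|u\cdot\nabla\sigma|\,dx\,dt' .
\]
By Lemma \ref{bdry}, $V=0$.
\end{proof}

\begin{proof}[Proof of the Claim]
The argument now follows that for a single fluid \cite{F01,FNP}. Let $\xi,\xi'$ lie on the same ray, with $|\xi|>|\xi'|$. By \eqref{Pprop},
\[
P(\xi)-P(\xi')\ge(|\xi|-|\xi'|)\,\frac{P(\xi)}{|\xi|},
\]
and $P(\xi)/|\xi|\ge1/C$ if $|\xi|\ge1$. By Lemma \ref{fraction}, it follows that
\begin{equation}\label{sign}
\Cov(P,T_k)\ge0,\qquad|T_k(R)-\av{T_k}|\le\iint\big||\xi|-|\xi'|\big|\,d\mathcal Y\,d\mathcal Y\le1+C\mathcal V^{1/2}.
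\end{equation}

Put $L_k(z)=z\int_1^zT_k(\tau)\tau^{-2}d\tau$. This function is convex, equals $z\log z$ on $[0,k]$, and satisfies $zL_k'-L_k=T_k$. For a suitable $c_k$, the function $b_k(z)=L_k(z)-c_kz$ is constant for $z\ge3k$.

Apply \eqref{renlim} to $b_k(|\xi|+\eta)-b_k(\eta)$, and Lemma \ref{vector} to $b_k(U_1+\eta)-b_k(\eta)$. Let $\eta\to0^+$, subtract, and integrate in space. The linear parts cancel, and the difference vanishes for negative times. So, for a.e. $t$,
\[
\int_\Omega\big[\av{L_k}-L_k(R)\big](t)\,dx=\int_0^t\!\!\int_\Omega\big[T_k(R)\dv u-\overline{T_k\dv u}\big]\le\int_0^t\!\!\int_\Omega\big[T_k(R)-\av{T_k}\big]\dv u .
\]
The inequality follows from \eqref{evf} and the first part of \eqref{sign}.

As $k\to\infty$, $T_k(R)-\av{T_k}\to0$ a.e. By \eqref{sign} and Lemma \ref{flux}, it is dominated by a function in $L^2(Q_T)$. Hence the right side tends to zero. The integrand on the left is nonnegative, and Fatou's lemma gives
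\[
\av{|\xi|\log|\xi|}=R\log R\quad\text{a.e. in }Q_T .
\]
By strict convexity, $|\xi|=R$ holds $\mathcal Y$-a.e. Together with Lemma \ref{fraction}, this proves the Claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Claim, $(n_\delta,\rho_\delta)\to(n,\rho)$ a.e. along a subsequence, and $\av P=P(n,\rho)$. Thus \eqref{momlim} is the momentum equation in \eqref{sys}. The continuity equations, the initial conditions and the regularity in Definition \ref{def} were obtained above.

The renormalized equations follow from \eqref{renlim} with $b(\xi_1)-b(0)$ and $b(\xi_2)-b(0)$, because $b_\delta^\sharp$ now converges strongly in $L^2$. The inequality \eqref{energy} follows from its approximate version: we use Fatou's lemma for $G$, and weak lower semicontinuity for the kinetic energy and the dissipation. Finally, \eqref{hi} and Fatou's lemma give the local integrability of $R^{1/3}P(n,\rho)$.
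\end{proof}

\end{document}
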